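\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\set#1{\left\{\,#1\,\right\}}
\providecommand{\norm}[1]{\left\|#1\right\|}
\providecommand{\inner}[2]{\left\langle #1,#2\right\rangle}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calN{\mathcal{N}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}

\title[Triple collisions and Hamilton-Jacobi equations]
{Triple collisions and smooth solutions of the Hamilton-Jacobi equations of N-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$-body problems with potentials in $1/r^\alpha$, $\alpha\in(0,2]$, we determine when the Hamilton-Jacobi equation has a solution which is differentiable away from collisions. This happens if and only if the energy is nonnegative and either $N=2$ or the bodies move on a line. The masses are arbitrary, and no homogeneity or symmetry of the solution is assumed. The obstruction is local and appears near every triple collision. For large $\alpha$, in contrast, we show that the critical equation does have smooth solutions.
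\end{abstract}

\maketitle

\section{Introduction.}

Let $N\geq2$ bodies with masses $m_i>0$ and positions $r_i$ in a Euclidean space $E$ interact through the potential
\[U(x)=\sum_{i<j}m_i\,m_j\,r_{ij}^{-2\kappa},\qquad x=(r_1,\dots,r_N),\quad r_{ij}=|r_i-r_j|,\]
where $\kappa>0$. Newton's law corresponds to $\kappa=1/2$. Let $V\subset E^N$ be the space of configurations whose center of mass is the origin, with the mass inner product, and let $\Omega\subset V$ be the set where $U$ is finite. The Hamilton-Jacobi equation at energy $h$ is
\begin{equation}\label{HJ}
\norm{d_xu}^2=2\,(U(x)+h).
\end{equation}
As in \cite{Mad2}, a \emph{smooth solution} is a function which is differentiable and satisfies \eqref{HJ} at each point of $\Omega$. Its differential would give an invariant Lagrangian graph over the whole of $\Omega$.

Weak solutions are abundant. Maderna constructed them for $h=0$ and $\kappa\in(0,1)$ in \cite{Mad1}, and Maderna and Venturelli for $h>0$ in the Newtonian case \cite{MV1}. Several recent works give partial regularity. Hyperbolic Busemann functions are differentiable on suitable cones \cite{MV2}. Parabolic motions asymptotic to a minimal configuration form smooth graphs over truncated cones \cite{MMS,YZ}. Berti, Polimeni and Terracini \cite{BPT} bound from above the size of the singular set of solutions associated with expansive motions.

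In the opposite direction, the only result that we know is due to Maderna \cite[Theorem 1.2]{Mad2}: for $N=3$, $\kappa=1/2$, $h=0$ and $\dim E\geq2$, no smooth solution is homogeneous. His argument uses that the set of normalized collision configurations is disconnected, which is no longer true for $N\geq4$. It also uses the absence of entire free time minimizers, proved at zero energy by da Luz and Maderna \cite{dLM} and recently extended to other potentials by Assouline and Mazzucchelli \cite{AM}. We obtain the complete answer for all $\kappa\leq1$.

\begin{theorem}\label{main}
Let $\kappa\in(0,1]$, and let the masses be arbitrary. Equation \eqref{HJ} has a smooth solution if and only if $h\geq0$ and either $N=2$ or $\dim E=1$.
\end{theorem}

The nonexistence is due to a local obstruction, which is already present at a positive distance from the collisions.

\begin{theorem}\label{local}
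Let $\kappa\in(0,1]$, $N\geq3$, $\dim E\geq2$ and $h\in\R$. Let $c\in V$ be a configuration in which three bodies coincide and there is no other collision. There is $\delta>0$ such that, for every $\rho\in(0,\delta)$, equation \eqref{HJ} has no differentiable solution on
\[\set{x\in V\mid \norm{x-c}<\rho,\ \ r_{ij}>\delta\rho\ \text{ for all }i<j}.\]
\end{theorem}

\begin{corollary}\label{cor}
Let $N\geq3$ and $\dim E\geq2$.
\begin{enumerate}
\item[(a)] If $\kappa\in(0,1]$, the points of $\Omega$ where a viscosity solution of \eqref{HJ} is not differentiable accumulate at every configuration in which at least three bodies coincide.
\item[(b)] If $\kappa\in(0,1)$, no closed $1$-form of class $C^1$ on $\Omega$ has a graph invariant under the Hamiltonian flow.
\end{enumerate}
\end{corollary}

It would be natural to expect that theorem \ref{main} holds for all $\kappa>0$. This is false.

\begin{theorem}\label{strong}
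Given the masses, there is $\kappa_2$ such that for $\kappa\geq\kappa_2$ and $h=0$, equation \eqref{HJ} has a smooth homogeneous solution, whatever the dimension of $E$.
\end{theorem}

We will also see that, for given masses and dimension, theorems \ref{main} and \ref{local} remain true for $\kappa<\kappa_1$, with some $\kappa_1>1$. We do not know what happens between $\kappa_1$ and $\kappa_2$.

Let us describe the proof for $\kappa<1$. A blow-up reduces the question to three bodies at zero energy. We show that, for each pair of bodies, either all their collisions emit characteristics or all of them absorb characteristics. This produces a family of minimizers issuing from one binary collision in all directions, whose collinear member is parabolic and tends to an Euler configuration. The main step is that a second order integral of Melnikov type along this motion has a positive integrand for all masses. The neighboring members of the family must then move away from the Euler configuration, and we show that this contradicts their minimality.

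Two ideas come from \cite{Mad2}: following characteristics up to the three sets of binary collisions, and obtaining homogeneous functions as envelopes. We use no result of that paper. In particular we do not suppose, as is done there, that calibrating curves are defined for all negative times. Variations transverse to collinear motions were used in \cite{BS,MMS} to show that, under conditions on the masses and the exponent, Euler configurations are not minimizing. Our argument does not need to decide whether they are.

\section{Smooth solutions and calibrating curves.}

We use the following standard facts, see \cite[Chapters 3 and 5]{CS}. Viscosity solutions of $\norm{du}^2=2f$ are stable under locally uniform convergence of $u$ and $f$. When $f$ is smooth, locally Lipschitz viscosity solutions are locally semiconcave. If $u$ and $-u$ are both locally semiconcave, then $u$ is $C^1$.

\begin{lemma}\label{limit}
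Let $f$ be smooth on a connected open subset $O$ of a Euclidean space. Let $u_n$ be differentiable functions such that, on each compact subset of $O$, $u_n$ is defined for large $n$ and $\norm{du_n}^2\to2f$ uniformly. After adding constants, a subsequence converges locally uniformly to a $C^1$ solution of $\norm{du}^2=2f$. In particular, differentiable solutions are $C^1$.
\end{lemma}

\begin{proof}
The $u_n$ are locally equi-Lipschitz, so Ascoli's theorem gives a limit $u$. Both $u_n$ and $-u_n$ are viscosity solutions of the equations that they satisfy pointwise. By stability, $u$ and $-u$ are viscosity solutions of the limit equation. Hence both are locally semiconcave.
\end{proof}

From here to the end of subsection \ref{ssec:one} we assume $\dim E\geq2$ and work with the following model. The configuration space is the orthogonal product $X=V_3\times F$, where $V_3$ is the space of centered configurations of three bodies and $F$ is any Euclidean space, possibly trivial. The function $U$ is the potential of the three bodies, independent of the variable $\zeta\in F$, and $\Omega\subset X$ is the connected open set where it is finite. Let $\calS$ be the set of differentiable solutions of $\norm{du}^2=2U$ on $\Omega$.

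\begin{theorem}\label{model}
If $\kappa\in(0,1]$, then $\calS$ is empty.
\end{theorem}

We write $\beta=1-\kappa$. The set $\calS$ is invariant under $u\mapsto-u$, under the action of $O(E)$ on $V_3$, under the translations of $F$, and under the scalings $S_\lambda u(x)=\lambda^{-\beta}u(\lambda x)$. \emph{Until subsection \ref{ssec:one} we suppose that $\kappa<1$.}

The action of a curve is $A(\gamma)=\int\frac12\norm{\dot\gamma}^2+U(\gamma)\,dt$, and a \emph{motion} is a solution of $\ddot\gamma=\nabla U(\gamma)$. By Tonelli's theorem, $A$ is lower semicontinuous under uniform convergence and attains its minimum among curves with given ends and duration. Marchal's theorem says that such a minimizer has no collisions at interior times (see \cite{Mar,Che}, and \cite{FT} for all $\kappa\in(0,1)$). It applies in $X$ because the action is the sum of the actions of the two components.

\begin{lemma}\label{holder}
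There is $\eta>0$ such that each $u\in\calS$ extends to $X$ and satisfies
\begin{equation}\label{dom}
|u(x)-u(x')|\leq\eta\norm{x-x'}^{\beta},\qquad u(\gamma(T))-u(\gamma(0))\leq A(\gamma)
\end{equation}
for all $x,x'\in X$ and all absolutely continuous $\gamma:[0,T]\to X$.
\end{lemma}

\begin{proof}
The first estimate goes back to \cite{Mad1}. We prove it by averaging, as in \cite{AM}. Since $\norm{du}\leq C\sum r_{ij}^{-\kappa}$, the mean of $\norm{du}$ over any ball of radius $\rho$ is at most $C'\rho^{-\kappa}$. Let $x,x'\in\Omega$, and let $B$ be the ball with center $x$ and radius $\delta=\norm{x-x'}$. The collision subspaces have codimension at least two, so almost every $\xi\in B$ is joined to $x$ and $x'$ by segments contained in $\Omega$. For fixed $t$, the points $x+t(\xi-x)$ fill a ball of radius $t\delta$, and similarly for $x'$. Thus the means over $B$ of $|u(\xi)-u(x)|$ and $|u(\xi)-u(x')|$ are at most $2C'\delta\int_0^1(t\delta)^{-\kappa}dt$. This gives the first estimate and the extension.

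It suffices to prove the second estimate for a minimizer with given ends and duration. Its interior lies in $\Omega$, where $du(\dot\gamma)\leq\frac12\norm{\dot\gamma}^2+U$.
\end{proof}

Let $\calH$ be the set of functions on $X$ satisfying \eqref{dom}. A curve \emph{calibrates} $u\in\calH$ if the second inequality is an equality on each compact subinterval of its domain. We will use the following properties.

\begin{enumerate}
\item[(C1)] A calibrating curve is a free time minimizer. Hence its interior is a zero energy motion without collisions. At interior times $u$ is differentiable at $\gamma(t)$, with $\nabla u(\gamma(t))=\dot\gamma(t)$; see \cite{Fa} for this local fact.
\item[(C2)] A calibrating curve satisfies $\norm{\gamma(t)-\gamma(t')}^{1+\kappa}\leq2\eta|t-t'|$. Indeed, its action between these times is at least $\norm{\gamma(t)-\gamma(t')}^2/(2|t-t'|)$.
\item[(C3)] Suppose that $u_n\to u$ locally uniformly in $\calH$, that $\gamma_n:[0,T]\to X$ calibrates $u_n$, and that one end of $\gamma_n$ converges. Then a subsequence converges uniformly to a curve calibrating $u$. This follows from (C2) and lower semicontinuity.
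\end{enumerate}

If $u\in\calS$, Peano's theorem gives a maximal integral curve of $\nabla u$ through each point of $\Omega$. This curve calibrates $u$, so it is a motion, and it is therefore unique. We call it a \emph{characteristic}. By (C2) it has a limit at each finite end of its interval of definition. By maximality this limit is a collision, and we add it to the curve. In particular, characteristics are maximal motions.

\section{Binary collisions.}

Let $K_{ij}\subset X$ be the set where the bodies $i$ and $j$ collide and the third one is elsewhere. We use Jacobi coordinates $(z,y)\in E^2$ on $V_3$. Here $z$ is a positive multiple of $r_2-r_1$, and $y$ is a positive multiple of the vector from the center of mass of the first two bodies to $r_3$. The multiples are chosen so that the squared norm is $|z|^2+|y|^2$. Then
\[U=k|z|^{-2\kappa}+W(z,y),\qquad W=k_1|y+\mu_1z|^{-2\kappa}+k_2|y-\mu_2z|^{-2\kappa},\]
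with positive constants satisfying $k_1/k_2=m_1/m_2=\mu_2/\mu_1$. We put
\[k_0=2\kappa k_1\mu_1=2\kappa k_2\mu_2.\]
Note that $\nabla_zW(0,y)=0$, and that $K_{12}=\set{z=0,\ y\neq0}$ is connected. Throughout, $a=|z|$, $b=|y|$, $\sigma=z/a$, and $\theta$ is the angle from $y$ to $z$. We have
\begin{equation}\label{Wtheta}
\partial_\theta W=-k_0\,ab\sin\theta\left(|y-\mu_2z|^{-2\kappa-2}-|y+\mu_1z|^{-2\kappa-2}\right).
\end{equation}

\subsection{Sources and sinks}

\begin{lemma}\label{turn}
Let $\gamma:[0,T]\to X$ have finite action and satisfy $z(0)=z(T)=0$. Suppose that on $(0,T)$ we have $0<\mu_2a<b$, and that $z$ and $y$ make angles less than $\pi/12$ with a fixed unit vector $e$. Then $\gamma$ is not a minimizer.
\end{lemma}

\begin{proof}
If $0<\mu_2a<b$ and $0\leq\theta\leq\pi/3$, then
\[|y+\mu_1z|^2-|y-\mu_2z|^2=(\mu_1+\mu_2)\,a\,\bigl(2b\cos\theta+(\mu_1-\mu_2)a\bigr)>0.\]
By \eqref{Wtheta}, $W$ is strictly decreasing in $\theta\in[0,\pi/3]$. Choose a unit vector $e'$ at angle $\pi/4$ from $e$, and replace $z(t)$ by $a(t)e'$. The ends are unchanged and the kinetic energy does not increase. The angle $\theta$ passes from $[0,\pi/6)$ to $(\pi/6,\pi/3)$, so the action decreases.
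\end{proof}

\begin{lemma}\label{kepler}
Let $z_n:[0,T]\to E$ be bounded in $H^1$ and converge uniformly to $z$. Suppose that $z_n(0)=0$, that neither $z_n$ nor $z$ vanishes on $(0,T]$, and that on this interval
\[\ddot z_n=-2\kappa k|z_n|^{-2\kappa-2}z_n+f_n,\qquad|f_n|\leq\epsilon_n|z_n|,\]
where $(\epsilon_n)$ is a bounded sequence. Then there are $C,t_0>0$ such that $|z_n|$ has positive derivative on $(0,t_0]$, and $\sigma_n=z_n/|z_n|$ satisfies $|\dot\sigma_n|\leq C\epsilon_n$ on $(0,T]$.
\end{lemma}

\begin{proof}
On $[T/2,T]$ the curves are bounded away from zero, hence bounded in $C^2$. The energy $h_n=\frac12|\dot z_n|^2-k|z_n|^{-2\kappa}$ has derivative $\inner{f_n}{\dot z_n}$, so it is uniformly bounded on $(0,T]$. Therefore $|z_n||\dot z_n|\to0$ as $t\to0$. Moreover,
\[\tfrac12\tfrac{d^2}{dt^2}|z_n|^2=2h_n+2\beta k|z_n|^{-2\kappa}+\inner{f_n}{z_n}\]
is positive on an interval $(0,t_0]$ independent of $n$. This proves the first assertion. Since $|z_n|$ increases on $[0,t_0]$ and is uniformly bounded below on $[t_0,T]$,
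\[|z_n|^2|\dot\sigma_n|=|z_n\wedge\dot z_n|\leq\epsilon_n\int_0^t|z_n|^2\leq C\epsilon_n|z_n(t)|^2.\qedhere\]
\end{proof}

\begin{lemma}\label{noshort}
For each compact set $Q\subset K_{12}$ there is $T>0$ such that every $u\in\calS$ has, for every $c\in Q$, a calibrating curve of duration $T$ with an end at $c$.
\end{lemma}

\begin{proof}
Suppose that the statement fails for $T=1/n$, $u_n\in\calS$ and $c_n=(0,y_n,\zeta_n)\in Q$. We may assume that $c_n\to c$. By (C3) there is $s_n\in(0,1/n)$ such that the characteristic of $u_n$ through $(s_ny_n,y_n,\zeta_n)$ has total duration $T_n\leq2/n$. Parametrize it on $[0,T_n]$ and let $z_n$ be its first component. By (C2) these curves shrink to $c$, so both ends are in $K_{12}$ for large $n$.

Define $\lambda_n$ by $\lambda_n^{1+\kappa}=T_n$, and set $\hat z_n(t)=\lambda_n^{-1}z_n(T_nt)$. Let
\[A_0(\xi)=\int_0^1\tfrac12|\dot\xi|^2+k|\xi|^{-2\kappa}\,dt.\]
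Given any $\xi$ with $\xi(0)=\xi(1)=0$, we may replace $z_n$ by $\lambda_n\xi(\cdot/T_n)$ and keep the other components. Since $W$ is bounded near $c$, minimality gives
\[A_0(\hat z_n)\leq A_0(\xi)+O(\lambda_n^{2\kappa}).\]
Thus $(\hat z_n)$ is bounded in $H^1$, and a subsequence converges uniformly to a minimizer of $A_0$ with these ends. By Marchal's theorem the limit does not vanish on $(0,1)$.

Since $\nabla_zW=O(|z|)$ near $c$, lemma \ref{kepler} applies to each half of $\hat z_n$ with $\epsilon_n=O(T_n^2)$. Hence the oscillation of $z_n/|z_n|$ tends to zero. This direction takes the value $y_n/|y_n|$, so lemma \ref{turn} applies for large $n$, a contradiction.
\end{proof}

\begin{definition}
A point $c\in K_{ij}$ is a \emph{source} of $u\in\calS$ if some nonconstant calibrating curve starts at $c$, and a \emph{sink} if some such curve ends at $c$.
\end{definition}

\begin{proposition}\label{types}
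For $u\in\calS$, each set $K_{ij}$ consists either of sources and contains no sink, or of sinks and contains no source. Each alternative is preserved under locally uniform limits in $\calS$.
\end{proposition}

\begin{proof}
No point is both a source and a sink, since concatenation would give a calibrating curve with an interior collision. By lemma \ref{noshort} each point is one of the two. The same lemma and (C3) show that the pairs $(u,c)$ such that $c$ is a source of $u$ form a closed subset of $\calS\times K_{ij}$, and likewise for sinks. Finally, $K_{ij}$ is connected.
\end{proof}

\subsection{A family of minimizing ejections}

Fix a unit vector $e\in E$. Given $p\in\R$ and a unit vector $s$, an \emph{ejection with data $(s,p)$} is a maximal zero energy motion in $V_3$, defined on an interval $(0,T)$ with $T\leq+\infty$, such that
\[z\to0,\qquad\sigma\to s,\qquad y\to e,\qquad\dot y\to pe\qquad\text{as }t\to0,\]
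and such that $\dot a>0$ and $\dot\sigma$ is bounded near $t=0$. We identify $V_3$ with $V_3\times\{0\}$.

\begin{proposition}\label{family}
Suppose that $\calS\neq\emptyset$. After renumbering the bodies, there are
\begin{enumerate}
\item[(i)] $u\in\calS$ for which $K_{12}$ and $K_{23}$ consist of sources,
\item[(ii)] $\bar u\in\calH$, homogeneous of degree $\beta$, $O(E)$-invariant and independent of $\zeta$,
\item[(iii)] a number $p$ and, for each unit vector $s$, an ejection $\gamma_s$ with data $(s,p)$,
\end{enumerate}
such that every $\gamma_s$ is a characteristic of $u$ and calibrates $\bar u$.
\end{proposition}

\begin{proof}
Take $u_0\in\calS$. Two of the three sets $K_{ij}$ are of the same type, and a change of sign of $u_0$ exchanges the types. So we may assume that $u_0$ satisfies (i). Let $\calF$ be the set of elements of $\calS$ which satisfy (i) and are nonpositive on $\{0\}\times F$.

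This set is not empty. Indeed, by \eqref{dom} the function $u_0(0,0,\zeta)-|\zeta|^2$ has a maximum at some $\zeta_0$. After translating by $\zeta_0$ and adding a constant, we have $u_0(0)=0$ and $u_0(0,0,\zeta)\leq2\inner{\zeta_0}{\zeta}+|\zeta|^2$. Since $\beta<1$, any limit point of $S_\lambda u_0$ as $\lambda\to0$ is nonpositive on $\{0\}\times F$. It belongs to $\calF$ by lemma \ref{limit} and proposition \ref{types}.

Let $\bar u=\sup\calF$. By \eqref{dom} this function is finite and belongs to $\calH$. It satisfies (ii) because $\calF$ is invariant under the three groups. In particular $\bar u(0,y,\zeta)=p|y|^\beta/\beta$ for some $p\in\R$. Let $c=(0,e,0)$. Since $\calF$ is closed and equicontinuous, some $u\in\calF$ satisfies $u(c)=\bar u(c)$. If a curve $\gamma$ starts at $c$ and calibrates $u$, then it calibrates $\bar u$, because
\[A(\gamma|_{[0,t]})=u(\gamma(t))-u(c)\leq\bar u(\gamma(t))-\bar u(c).\]

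Fix $s$, and consider the characteristic of $u$ through $(s/n,e,0)$. Since $c$ is not a sink, (C3) shows that its backward duration $t_n$ tends to zero. So it starts at a point of $K_{12}$ which tends to $c$, and we take this instant as the origin of time. By (C2) and the absence of sinks near $c$, these curves are defined and stay near $c$ on a common interval $[0,2T]$. A subsequence converges to a calibrating curve $\gamma$ starting at $c$. By lemma \ref{kepler} the directions $\sigma_n$ are uniformly Lipschitz on $(0,T]$, and $\sigma_n(t_n)=s$. Hence, along $\gamma$, the direction $\sigma$ is Lipschitz and tends to $s$. The same lemma, applied to a constant sequence, gives $\dot a>0$ near $0$.

Along $\gamma$ the vector $\ddot y=\nabla_yW$ is bounded near $0$, and $\dot\zeta$ is constant. Vary the components $y$ and $\zeta$ on $[0,T]$, keeping the final point fixed. The quantity $\bar u(\gamma(0))+A(\gamma)$ is minimal at $\gamma$, and its first variation gives $\dot y(0)=pe$ and $\dot\zeta=0$. The characteristic extending $\gamma$ is the required $\gamma_s$.
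\end{proof}

\begin{lemma}\label{smooth}
The curve $\gamma_s$ is the only ejection with data $(s,p)$. There is $a_0>0$ such that the initial part of each $\gamma_s$ is parametrized by $a\in[0,a_0]$, and $s\mapsto(\sigma,\dot\sigma,y,\dot y)$ is a smooth map with values in $C^0([0,a_0],E^4)$.
\end{lemma}

\begin{proof}
Regard $\omega=\sigma\wedge\dot\sigma$ as a skew-symmetric operator, so that $\omega\sigma=\dot\sigma$ and $z\wedge\dot z=a^2\omega$. Put $w=\dot y$. Near the collision, the energy relation gives
\[dt=a^\kappa\left(2k+a^{2\kappa}(2W-|w|^2-a^2|\omega\sigma|^2)\right)^{-1/2}da.\]
With this meaning of $dt$, and with integrals taken from $0$ to $a$, an ejection satisfies
\begin{align*}
\sigma&=s+\int\omega\sigma\,dt,&\omega&=a^{-2}\int z\wedge\nabla_zW\,dt,\\
y&=e+\int w\,dt,&w&=pe+\int\nabla_yW\,dt.
\end{align*}
Now $z\wedge\nabla_zW$ is $a^2$ times a smooth function of $(a,\sigma,y)$. In particular $\omega\to0$ as $a\to0$. Consider continuous functions $(\sigma,\omega,y,w)$ on $[0,a_0]$ at distance at most $1/2$ from the constant $(s,0,e,pe)$. On this ball the integral terms define a smooth map whose $C^1$ norm is $O(a_0^{1+\kappa})$, uniformly in $s$. For small $a_0$ the system therefore has a unique solution in the ball, and it depends smoothly on $s$.

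Uniqueness also holds on shorter intervals, so an ejection agrees with this solution near $a=0$. For $a>0$ the system is a regular differential equation, so they agree on $[0,a_0]$.
\end{proof}

\section{The Euler configuration.}

In this section we assume that $\calS\neq\emptyset$ and keep the objects of proposition \ref{family}.

\subsection{Collinear motions}

Let $\Sigma=\set{(ae,be)\mid0<\mu_2a<b}$ be the set of configurations on the line $\R e$ with the bodies in the order $1,2,3$. Write
\[a=\rho\sin\varphi,\qquad b=\rho\cos\varphi,\qquad U=\rho^{-2\kappa}\tilde U(\varphi).\]
The function $\tilde U$ is a positive combination of three functions $|\sin(\varphi-\varphi_i)|^{-2\kappa}$. Thus $\tilde U_{\varphi\varphi}>0$, and $\tilde U$ has a unique critical point $\varphi_*$, the Euler configuration. With McGehee's variables \cite{McG}, namely $v=\rho^\kappa\dot\rho$ and the time $d\tau=\rho^{-1-\kappa}dt$, zero energy motions satisfy
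\begin{equation}\label{mcg}
\rho'=v\rho,\quad v'=\beta\varphi'^2,\quad\varphi''+\beta v\varphi'=\tilde U_\varphi,\quad v^2+\varphi'^2=2\tilde U.
\end{equation}
In the variables $(\varphi,\varphi',v)$ there are two equilibria $Z_\pm=(\varphi_*,0,\pm v_*)$, with $v_*>0$. They are hyperbolic saddles on the energy surface, because $\tilde U_{\varphi\varphi}>0$. Motions which tend to $Z_-$ in the future, or to $Z_+$ in the past, reach total collision in finite time $t$, since $\rho$ decays exponentially in $\tau$.

\begin{lemma}\label{collinear}
Consider a maximal motion in $\Sigma$, with $\varphi$ not constant, which calibrates $\bar u$ and does not end at a binary collision. Then $(\varphi-\varphi_*)\varphi'<0$ at all times, and the motion tends to $Z_+$ or $Z_-$ in the future.
\end{lemma}

\begin{proof}
By (C1) and homogeneity, $\rho\dot\rho=\beta\bar u$, so $v$ is bounded. If $\tau$ were bounded above, $\rho$ would have a positive limit at a finite final time, and the motion would end at a binary collision. Hence $\tau\to+\infty$, and the monotone function $v$ converges.

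If $(\varphi-\varphi_*)\varphi'\geq0$ at some time, the equation $(\rho^\beta\varphi')'=\rho^\beta\tilde U_\varphi$ shows that $|\varphi-\varphi_*|$ increases strictly from then on. So in all cases $\varphi$ is eventually monotone and converges. Then $\varphi'^2=2\tilde U-v^2$ has a limit in $[0,+\infty]$, which must be zero. The orbit therefore converges to an equilibrium. In particular $|\varphi-\varphi_*|$ cannot be eventually increasing.
\end{proof}

\begin{corollary}\label{euler}
\leavevmode
\begin{enumerate}
\item[(a)] The motion $\gamma_e$ lies in $\Sigma$, satisfies $\dot\varphi>0$, and tends to $Z_+$.
\item[(b)] A maximal motion in $\Sigma$, with $\varphi$ not constant, which tends to $Z_+$ in the past does not calibrate $\bar u$.
\end{enumerate}
\end{corollary}

\begin{proof}
By uniqueness, $\gamma_e$ is fixed by all orthogonal maps fixing $e$, so it lies in $\Sigma$. It does not end in $K_{12}\cup K_{23}$, which contains no sink of $u$. It does not end at total collision, by lemma \ref{turn}. Since $\varphi$ starts from $0$, lemma \ref{collinear} gives (a).

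A motion as in (b) starts at total collision, and $|\varphi-\varphi_*|$ is not decreasing along it. If it calibrated $\bar u$, it would end at a binary collision by lemma \ref{collinear}. This contradicts lemma \ref{turn}, after exchanging the bodies $1$ and $3$ if necessary.
\end{proof}

\subsection{The neighboring ejections}

Fix a unit vector $e^\perp$ orthogonal to $e$, and write $\gamma^\epsilon=\gamma_s$ for $s=\cos\epsilon\,e+\sin\epsilon\,e^\perp$. By uniqueness, these motions lie in the plane spanned by $e$ and $e^\perp$, and $\gamma^{-\epsilon}$ is the mirror image of $\gamma^\epsilon$. Their angular momentum is zero, as we see by letting $t\to0$. Give $\theta$ a sign, and let $\ell$ be the angular momentum of $z$, so that $y$ has angular momentum $-\ell$. Then
\begin{gather*}
\ddot b=U_b+\ell^2b^{-3},\qquad\dot\theta=(a^{-2}+b^{-2})\,\ell,\qquad\dot\ell=U_\theta,\\
\dot a^2+\dot b^2+(a^{-2}+b^{-2})\,\ell^2=2U(a,b,\theta).
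\end{gather*}
In the region $\dot a>0$ we now use the time $\tau=\log a$, to which primes will refer, and the variables
\[q=b/a,\qquad P=a^\kappa\dot b,\qquad\Lambda=a^{-\beta}\ell.\]
The energy relation determines
\[\nu=a^\kappa\dot a=\left(2U(1,q,\theta)-P^2-(1+q^{-2})\Lambda^2\right)^{1/2}.\]
Put $H=\nu+qP$. Since $d/d\tau=a^{1+\kappa}\nu^{-1}d/dt$, the equations become
\begin{equation}\label{red}
q'=-H_P,\quad P'=H_q-\beta P,\quad\theta'=-H_\Lambda,\quad\Lambda'=H_\theta-\beta\Lambda.
\end{equation}
The plane $\theta=\Lambda=0$ is invariant and carries the collinear motions. Near this plane,
\begin{equation}\label{expand}
H=H^0(q,P)-\tfrac12\left(g\,\theta^2+f\,\Lambda^2\right)+O(\theta^4+\Lambda^4),
\end{equation}
where $f=(1+q^{-2})/\nu$ and $g=G(q)/\nu$ are evaluated on the plane. By \eqref{Wtheta},
\[G(q)=k_0\,q\left((q-\mu_2)^{-2\kappa-2}-(q+\mu_1)^{-2\kappa-2}\right)>0.\]

\begin{lemma}\label{monotone}
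Along $\gamma^0=\gamma_e$ we have $\dot a>0$, $f'>0$ and $g'>0$ at all times.
\end{lemma}

\begin{proof}
By corollary \ref{euler}, $q$ has negative derivative and tends to $q_*=\cot\varphi_*$. We have $a^{1+2\kappa}\ddot a=B(q)$, where
\[B(q)=-2\kappa k+k_0\left((q-\mu_2)^{-2\kappa-1}-(q+\mu_1)^{-2\kappa-1}\right).\]
Clearly $B_q<0$. Also $B(q_*)<0$, because at a central configuration $\nabla U$ is a negative multiple of the configuration. So $a$ is positive and strictly concave on $(0,+\infty)$, and therefore $\dot a>0$.

Next, $(\nu^2)'=2\kappa\nu^2+2B(q)$, which gives
\[\left(e^{-2\kappa\tau}(\nu^2)'\right)'=2e^{-2\kappa\tau}B_q\,q'>0.\]
If $(\nu^2)'$ were nonnegative at some time, $\nu$ would be unbounded. This is impossible, since the motion tends to $Z_+$. Hence $\nu'<0$, and $f'>0$ follows.

Finally, with $j=2\kappa+2$ we have
\[\frac{d}{dq}\,\frac{q}{(q-\mu_2)^{j}}<\frac{1-j}{(q-\mu_2)^{j}}<\frac{1-j}{(q+\mu_1)^{j}}<\frac{d}{dq}\,\frac{q}{(q+\mu_1)^{j}}.\]
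Thus $G_q<0$, and $g'>0$.
\end{proof}

Fix $\tau\in\R$. By lemmas \ref{smooth} and \ref{monotone}, the solution of \eqref{red} given by $\gamma^\epsilon$ is defined up to time $\tau$ for small $\epsilon$, and is smooth in $\epsilon$. By the mirror symmetry,
\[(q,P)=(q_0,P_0)+\epsilon^2(q_2,P_2)+O(\epsilon^4),\qquad(\theta,\Lambda)=\epsilon\,(\theta_1,\Lambda_1)+O(\epsilon^3).\]

\begin{proposition}\label{melnikov}
The function $D=q_2P_0'-P_2q_0'$ satisfies
\[e^{\beta\tau}D(\tau)=\frac12\int_{-\infty}^\tau e^{\beta\tau'}\left(g'\theta_1^2+f'\Lambda_1^2\right)d\tau'.\]
In particular $e^{\beta\tau}D$ is positive and nondecreasing.
\end{proposition}

\begin{proof}
Let $M(\tau)$ be the matrix of the collinear system linearized along $(q_0,P_0)$. By \eqref{red} its trace is $-\beta$. The vector $(q_0',P_0')$ solves the linearized system, while \eqref{expand} gives
\[\begin{pmatrix}q_2\\P_2\end{pmatrix}'=M\begin{pmatrix}q_2\\P_2\end{pmatrix}
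+\frac12\begin{pmatrix}g_P\,\theta_1^2+f_P\,\Lambda_1^2\\-g_q\,\theta_1^2-f_q\,\Lambda_1^2\end{pmatrix}.\]
Therefore $D'=-\beta D+\frac12(g'\theta_1^2+f'\Lambda_1^2)$.

At $a=0$ we have $b=1$ and $\dot b=p$ for all $\epsilon$. By lemma \ref{smooth}, it follows that $q_2=o(a^{-1})$ and $P_2=o(a^\kappa)$ as $a\to0$. On the other hand $\nu\to\sqrt{2k}$, so that
\[q_0'=P_0/\nu-q_0=O(a^{-1}),\qquad P_0'=\kappa P_0+U_b(1,q_0,0)/\nu=O(a^\kappa).\]
Hence $a^\beta D\to0$, and the formula follows by integration. The integrand is nonnegative by lemma \ref{monotone}. It is positive near $-\infty$, where $\theta_1\to1$.
\end{proof}

\section{Nonexistence of smooth solutions.}

\subsection{Weak forces}

\begin{proof}[\bf Proof of theorem \ref{model} for $\kappa<1$]
Suppose that $\calS\neq\emptyset$, and regard $Z_+$ as an equilibrium of \eqref{red}. Its linearization splits into two blocks, each of trace $-\beta$. Near $Z_+$ the collinear system differs from \eqref{mcg} by a change of coordinates and of time, so the $(q,P)$ block is a saddle. Its eigenvalues are thus $\lambda_+>0$ and
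\[\lambda_-=-\beta-\lambda_+<-\beta.\]
The $(\theta,\Lambda)$ block has determinant $fg>0$, so its eigenvalues have negative real parts. Hence $Z_+$ is hyperbolic, and its unstable manifold is a curve in the collinear plane.

Choose a small compact neighborhood $\calN$ of $Z_+$, so that orbits staying in $\calN$ in the future (in the past) lie in the local stable (unstable) manifold. Choose $\tau_1$ such that the orbit of $\gamma^0$ is interior to $\calN$ for $\tau\geq\tau_1$.

Suppose first that, for all small $\epsilon$, the orbit of $\gamma^\epsilon$ stays in $\calN$ for $\tau\geq\tau_1$. These orbits then lie in the local stable manifold. In a suitable chart of this manifold the time one map is a smooth contraction, so the first and second derivatives of its iterates are bounded. Thus $q_2$ and $P_2$ are bounded as $\tau\to+\infty$. But $(q_0',P_0')=o(e^{-\beta\tau})$, because $\lambda_-<-\beta$. Hence $e^{\beta\tau}D\to0$, contrary to proposition \ref{melnikov}.

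There are therefore $\epsilon_n\to0$ whose orbits leave $\calN$ after $\tau_1$. Their first exit times tend to $+\infty$. Along a subsequence the exit points converge to a point $Z\in\partial\calN$ whose past orbit stays in $\calN$. So $Z$ lies in the unstable manifold, and $Z\neq Z_+$.

Apply to $\gamma^{\epsilon_n}$ a rotation, a time translation and a scaling $\gamma\mapsto\lambda\gamma(\lambda^{-1-\kappa}t)$, so that the exit occurs at $t=0$ with $a=1$ and $y=be$. The resulting maximal motions still calibrate $\bar u$, by its invariance properties. Their initial conditions converge to that of a maximal motion in $\Sigma$ which represents the orbit of $Z$. By continuous dependence, this motion calibrates $\bar u$ on every compact subinterval of its domain. This contradicts corollary \ref{euler}(b).
\end{proof}

\subsection{The exponent $\kappa=1$}\label{ssec:one}

Solutions need no longer extend to the collisions. They are still $C^1$, and their characteristics are still maximal zero energy motions which minimize the action among curves in $\Omega$.

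\begin{proof}[\bf Proof of theorem \ref{model} for $\kappa=1$]
Write $w=(\dot y,\dot\zeta)$ and $\ell=z\wedge\dot z$. In the region $\calR=\set{\frac12\leq b\leq2,\ a\leq a_0}$, with $a_0$ small, zero energy motions satisfy
\begin{equation}\label{one}
\begin{gathered}
(a\dot a)^2+|\ell|^2=2k+a^2(2W-|w|^2),\\
\tfrac{d}{dt}(a\dot a)=-|w|^2+O(1),\qquad\dot w=O(1),\qquad\dot\ell=O(a^2|\sigma\wedge y|).
\end{gathered}
\end{equation}
Here we use the time $d\tau=a^{-2}dt$. The only terms of the action which depend on $\sigma$ are $\int W\,dt$ and $\frac12\int|d\sigma/d\tau|^2d\tau$, and $|d\sigma/d\tau|=|\ell|$. Consider a piece of characteristic in $\calR$, of duration $T$ in $t$ and $L$ in $\tau$. Replacing $\sigma$ by a geodesic arc of the unit sphere, we get
\begin{equation}\label{arc}
\int|\ell|^2\,d\tau\leq\pi^2/L+CT.
\end{equation}
At an end in $K_{12}$ the function $a^2$ is Lipschitz, so $\tau$ is unbounded. There $\ell$ has a limit, which is zero by \eqref{arc}.

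\smallskip\noindent
\emph{Claim 1: no characteristic with both ends in $K_{12}$ satisfies the conditions imposed on $(0,T)$ in lemma \ref{turn}. No characteristic lies in $\Sigma\times F$ with $\tau$ taking all real values.}

Otherwise, replace $\sigma$ by the vector $e'$ of that lemma for $|\tau|\leq L$, and by connecting geodesic arcs for $L\leq|\tau|\leq2L$. The action saved on $|\tau|\leq L$ is positive and increases with $L$. The kinetic cost of the arcs is $O(1/L)$. Their potential cost tends to zero in the first case, because $W$ is bounded near the ends. It is nonpositive in the second case, because $W$ decreases with $\theta\in[0,\pi/3]$. For large $L$ this contradicts minimality.

\smallskip\noindent
\emph{Claim 2: let $u_n\in\calS$ and $s_n\to0$, with $s_n\neq0$. At the point $(s_ne,e,0)$, the characteristic of $u_n$ satisfies $w=O(1)$, $\ell=O(s_n^4)$ and $(a\dot a)^2\to2k$.}

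We may assume $s_n>0$, exchanging the bodies $1$ and $2$ if necessary. Let the characteristic pass through the point at $t=0$, with $w=w_n$. Suppose that $|w_n|\to\infty$ along a subsequence. While the curve is in $\calR$ and $|t|\leq1$, equations \eqref{one} show that $|w|\leq2|w_n|$, that $a^2$ is concave, and that
\[0<a^2\leq s_n^2+C|t|-\tfrac12|w_n|^2t^2.\]
This forces $|w_n||t|\to0$ and $a\to0$ uniformly. So the whole characteristic shrinks to $(0,e,0)$, its duration $T_n$ tends to zero, and both ends are in $K_{12}$. Since $a^2$ is concave and $\ell$ vanishes at both ends, we get $|\ell|\leq CT_na^2$, that is, $|\dot\sigma|\leq CT_n$. This contradicts claim 1. Hence $w_n$ is bounded.

Suppose that $a\dot a\to0$ at $t=0$ along a subsequence. For fixed $L$, we then have $a/s_n\to1$ and $|\ell|^2\to2k$ uniformly on $0\leq t\leq Ls_n^2$. Now \eqref{arc} gives $2kL\leq\pi^2/L$, which is false for large $L$. So $|a\dot a|$ is bounded below at $t=0$, and in one direction of time $a$ decreases to zero within a time $O(s_n^2)$. Integrating $\dot\ell$ from that collision and using \eqref{one} proves the claim.

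\smallskip
Suppose now that $u\in\calS$. By claim 2 and the symmetries of $\calS$, there is $\delta>0$ such that
\[a\dot a=s\,\partial_s\bigl(u(sy,y,\zeta)\bigr)\]
has modulus at least $\sqrt k$ whenever $y\neq0$ and $0<|s|<\delta$. Its sign is constant on each of the connected sets $s>0$ and $s<0$. The two signs agree. Indeed $u(sy,y,\zeta)-u(-sy,y,\zeta)$ is bounded as $s\to0$, as we see by moving $z$ along a half circle. Call $K_{12}$ a source if this sign is positive. As before, we may assume that $K_{12}$ and $K_{23}$ are sources.

We next find a collinear characteristic. Let $e_n$ maximize $u(e/n,e,0)$ among unit vectors $e$, and assume that $e_n\to e$. Consider the characteristic through $(e_n/n,e_n,0)$ at $t=0$. The maximality of $e_n$ gives $e_n\wedge\dot y(0)=-\ell(0)$, which is $O(n^{-4})$ by claim 2. By \eqref{one}, on a fixed interval $[0,t_0]$ the curve stays in $\calR$, with $a\dot a$ between two positive constants. Put
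\[d(t)=|\sigma-e_n|+|e_n\wedge y|+|e_n\wedge\dot y|.\]
Then $|e_n\wedge\ddot y|\leq Cd$, and since $a$ increases, $|\dot\sigma|\leq n^2|\ell(0)|+C\int_0^td$. By Gronwall's lemma $d\to0$ uniformly on $[0,t_0]$. A subsequence therefore converges on $(0,t_0]$ to a characteristic of $u$ which starts in $K_{12}$ and lies in $\Sigma\times F$.

The component in $\Sigma$ of this characteristic has nonpositive energy. By the Lagrange-Jacobi identity, $\rho^2$ is a concave polynomial in $t$ of degree at most two. The angle $\varphi$ is eventually monotone, since $\frac{d}{dt}(\rho^2\dot\varphi)=\rho^{-2}\tilde U_\varphi$. The motion cannot end at a binary collision, because $K_{12}$ and $K_{23}$ are sources. So it continues as long as the polynomial is positive, and $\int a^{-2}dt\geq\int\rho^{-2}dt$ diverges in the future. Thus $\tau$ takes all real values, which contradicts claim 1.
\end{proof}

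\subsection{The $N$-body problem}

We return to the notation of the introduction.

\begin{proof}[\bf Proof of theorem \ref{local}]
Let $1,2,3$ be the colliding bodies, and let $U_3$ be their potential. The subspace $F=\set{x\in V\mid r_1=r_2=r_3}$ has orthogonal complement $V_3$. If the statement fails, there are $\delta_n\to0$, $\rho_n<\delta_n$, and solutions $u_n$ on the corresponding sets. Put
\[\lambda_n=\rho_n\sqrt{\delta_n},\qquad\hat u_n(x)=\lambda_n^{\kappa-1}u_n(c+\lambda_nx).\]
On each compact subset of $\set{U_3<+\infty}$, the function $\hat u_n$ is defined for large $n$, and
\[\norm{d_x\hat u_n}^2=2\lambda_n^{2\kappa}\bigl(U(c+\lambda_nx)+h\bigr)\longrightarrow2U_3(x)\]
uniformly. Lemma \ref{limit} gives an element of $\calS$, contrary to theorem \ref{model}.
\end{proof}

The same proof works in $E^N$ instead of $V$, and for any exponent for which $\calS$ is empty. By lemma \ref{limit}, these exponents form an open set once the masses and the dimensions are fixed. This gives the number $\kappa_1>1$ of the introduction.

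\begin{proof}[\bf Proof of corollary \ref{cor}]
A viscosity solution satisfies \eqref{HJ} wherever it is differentiable in $\Omega$. Every configuration with three coinciding bodies is a limit of configurations $c$ as in theorem \ref{local}. This proves (a).

The Hamiltonian is constant on a connected invariant Lagrangian manifold. So a form $\omega$ with invariant graph as in (b) satisfies $\norm{\omega}^2=2(U+h)$ for some $h$, and it suffices to show that $\omega$ is exact. If $\dim E\geq3$, then $\Omega$ is simply connected. If $\dim E=2$, its first homology is generated by circles of arbitrarily small radius $\epsilon$ around generic points of the subspaces $r_i=r_j$. The periods of $\omega$ on them are $O(\epsilon^{1-\kappa})$, hence zero.
\end{proof}

\section{Existence of smooth solutions.}

\begin{proof}[\bf Proof of theorem \ref{main}]
The conditions are necessary, by theorem \ref{local} and because $\inf U=0$. We prove that they are sufficient, for any $\kappa>0$. If $N=2$, then $U=k\norm{x}^{-2\kappa}$, and a solution is
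\[u(x)=\int_1^{\norm{x}}\sqrt{2(k\rho^{-2\kappa}+h)}\,d\rho.\]

If $\dim E=1$, each component $O$ of $\Omega$ is a convex cone on which $U$ is convex. Fix a unit vector $\xi\in O$, and put $\xi_h=\sqrt{2h}\,\xi$. For $\epsilon>0$ let
\[w_\epsilon(x)=\inf\int_0^{+\infty}e^{-\epsilon t}\left(\tfrac12\norm{\dot\gamma-\xi_h}^2+U(\gamma)\right)dt,\]
where the infimum is over curves in $O$ starting at $x$. This function is finite, nonnegative and convex. The curves $x+t(\xi_h+\delta\xi)$, with $\delta>0$ arbitrarily small, show that $\epsilon w_\epsilon\to0$ locally uniformly as $\epsilon\to0$.

By dynamic programming, the convex function $u_\epsilon=w_\epsilon-\inner{\xi_h}{\cdot}$ is a viscosity solution in $O$ of
\[\norm{du_\epsilon}^2=2(U+h-\epsilon w_\epsilon).\]
These functions are therefore locally equi-Lipschitz. Up to constants, a subsequence converges to a convex viscosity solution of \eqref{HJ}. The limit is also locally semiconcave, so it is $C^1$.
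\end{proof}

The last proof combines two known tools: the convexity of the potential in the squared mutual distances (see for instance \cite{CF}), and Hardy's inequality for curves on a half-line (as in \cite{PT}).

\begin{proof}[\bf Proof of theorem \ref{strong}]
Let $\kappa\geq2$ and $r(x)=\min r_{ij}$. The letters $c,C$ denote positive constants depending only on the masses. For $x\in\Omega$ define
\[u(x)=\inf\set{A(\gamma)\mid\gamma:[0,+\infty)\to V,\ \gamma(0)=x}.\]
By scaling, $u$ is homogeneous of degree $1-\kappa$. We first show that
\begin{equation}\label{size}
c\,r^{1-\kappa}\leq(\kappa-1)\,u\leq C\,r^{1-\kappa}.
\end{equation}
Along a curve of finite action $r$ is unbounded, and the Lagrangian is at least $c\,r^{-\kappa}|\dot r|$. This gives the lower bound, and shows that such curves have no collisions.

For the upper bound, let $v$ be the projection on $V$ of the vector with components $v_i=\sum_{l\neq i}(r_i-r_l)/r_{il}$. Then $\norm{v}\leq C$. The gradient of the Euclidean norm is monotone, so $\inner{v_i-v_j}{r_i-r_j}\geq2r_{ij}$. Hence $r(x+sv)\geq R$ for $s\geq0$, where $R=r(x)+2s$. Following this half-line with $\dot R=R^{-\kappa}$ gives the upper bound.

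By lower semicontinuity, $u(x)$ is attained by a motion $\gamma$. Its energy is zero, since its action is finite. Its tails are also minimizing, so $\frac{d}{dt}u(\gamma)=-2U(\gamma)$. The exponents below are bounded for $\kappa\geq2$, so \eqref{size} gives
\[\frac{d}{dt}\bigl((\kappa-1)u\bigr)^{-\frac{\kappa+1}{\kappa-1}}
=2(\kappa+1)\,U\,\bigl((\kappa-1)u\bigr)^{-\frac{2\kappa}{\kappa-1}}\geq c\,\kappa.\]
Using \eqref{size} again, we get $r(\gamma(t))^{\kappa+1}\geq c\,\kappa\,(t+t_0)$ for some $t_0>0$ depending on $x$ and $\kappa$. The convexity of $s\mapsto s^{-\kappa}$ now yields, for all $\xi\in V$,
\[U(\gamma+\xi)-U(\gamma)-d_\gamma U(\xi)\geq-C\kappa\,r(\gamma)^{-2\kappa-2}\norm{\xi}^2\geq-\frac{\norm{\xi}^2}{16\,(t+t_0)^2},\]
provided that $\kappa\geq\kappa_2$, where $\kappa_2$ depends only on the masses.

Let $\gamma+\xi$ be any curve of finite action, and put $\xi_0=\xi(0)$. We have $\norm{\xi}=O(t^{1/2})$ and $\norm{\dot\gamma}=O(t^{-\kappa/(\kappa+1)})$, so $\inner{\dot\gamma}{\xi}\to0$ as $t\to+\infty$. Integration by parts gives
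\[A(\gamma+\xi)-A(\gamma)\geq-\inner{\dot\gamma(0)}{\xi_0}+\int_0^{+\infty}\frac{\|\dot\xi\|^2}{2}-\frac{\norm{\xi}^2}{16\,(t+t_0)^2}\,dt.\]
By Hardy's inequality $\int t^{-2}\norm{\xi-\xi_0}^2\leq4\int\|\dot\xi\|^2$, the last integral is at least $-\norm{\xi_0}^2/(8t_0)$. Therefore
\[u(x+\xi_0)\geq u(x)-\inner{\dot\gamma(0)}{\xi_0}-\norm{\xi_0}^2/(8t_0).\]
The choice $\xi(t)=\max(1-t,0)\,\xi_0$ gives the reverse inequality up to $O(\norm{\xi_0}^2)$. Thus $u$ is differentiable at $x$, with $\nabla u(x)=-\dot\gamma(0)$. Since $\gamma$ has zero energy, $\norm{d_xu}^2=2U(x)$.
\end{proof}

\end{document}
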